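\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal anisotropic Sobolev embeddings]{Optimal anisotropic Sobolev embeddings and Minkowski sums of Wulff shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal target in the Sobolev embedding associated with an arbitrary even $n$-dimensional Young function, both among Orlicz spaces and among rearrangement-invariant spaces, in $\rn$ and in bounded domains. In particular, we characterize the embedding into $L^\infty$. The answer is expressed through volumes of Minkowski sums of the sub-level sets of the Young conjugate. The known embeddings, which rest on Klimov's symmetrization inequality, turn out to be optimal in $\rn$ for every doubling Young function, but not in general.
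\end{abstract}

\maketitle

\section{Introduction}

The Sobolev inequality converts integrability of the gradient of a function $u:\rn\to\R$, $n\geq2$, into better integrability of $u$. The exact gain is known when the gradient is measured by $\int_\rn A(|\nabla u|)\,dx$, with $A$ a Young function. Cianchi \cite{Ci1,Ci2} proved that the optimal Orlicz target is generated by
\begin{equation}\label{An}
A_n=A\circ G_A^{-1},\qquad G_A(r)=\bigg(\int_0^r\Big(\frac t{A(t)}\Big)^{\frac1{n-1}}dt\bigg)^{\frac1{n'}},\qquad n'=\frac n{n-1},
\end{equation}
provided that the integral converges at $0$. He identified the optimal rearrangement-invariant target in \cite{Ci3}.

We consider the same question for the fully anisotropic energy
\begin{equation}\label{energy}
\int_\rn\Phi(\nabla u)\,dx,
\end{equation}
where $\Phi:\rn\to[0,\infty]$ is an $n$-dimensional Young function. For $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$, the embedding into a Lebesgue space is due to Troisi \cite{Tro}, and Lorentz refinements can be found in \cite{Ta}. The study of general $\Phi$ goes back to Trudinger \cite{Tru} and Klimov \cite{Kl1,Kl2}. The strongest general results known to us are those of \cite{Ci2,Ci3}, which are basic tools for anisotropic elliptic equations (see e.g.\ \cite{ACCZ}). They rely on a symmetrization inequality stated by Klimov, proofs of which are given in \cite{VS,BCG}. This inequality allows one to replace $\Phi$ with the radial function $\Phi_\star(|\xi|)$ whose sub-level sets have the same volumes. Thus every target for $\Phi_\star(|\xi|)$ is a target for $\Phi$. In particular, this is true of the Orlicz space generated by $\Phi_n=(\Phi_\star)_n$.

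These embeddings cannot be improved when $\Phi$ is radial. To our knowledge, it has remained undecided whether they are optimal for a general $\Phi$, and no description of the optimal target is available. In bounded domains, they can be improved even for sums of powers \cite{FGK}.

We solve this problem for every even $\Phi$, without growth or structure assumptions. Theorem \ref{t:main} describes, up to dimensional constants, all the distribution functions that are compatible with a bound on \eqref{energy}. It yields all rearrangement-invariant targets (Corollary \ref{c:ri}), the optimal Orlicz target, and a necessary and sufficient condition for boundedness (Theorem \ref{t:orlicz}). If $\Phi$ is doubling, the embeddings of \cite{Ci2,Ci3} are optimal in $\rn$, and an explicit formula is also available in bounded domains (Theorem \ref{t:doubling}). Without doubling they may fail to be optimal. For instance, in the plane, the conditions
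\[
\partial_1u\in\exp L,\qquad\partial_2u\in L(\log L)^\alpha
\]
force a compactly supported function $u$ to be bounded if and only if $\alpha>1$, whereas symmetrization gives boundedness only for $\alpha>2$ (Proposition \ref{p:exp}).

Our starting point is the idea by which Bianchi, Cianchi and Gronchi \cite{BCG} proved Klimov's inequality. They write
\begin{equation}\label{key}
\Phi(\xi)=\sup_{s\geq0}\big(h_{\{\Phi_\bullet\leq s\}}(\xi)-s\big),
\end{equation}
where $\Phi_\bullet$ is the Young conjugate and $h$ denotes the support function. They then choose a value of $s$ for each level of $u$, and apply to that level the isoperimetric inequality whose Wulff shape is $\{\Phi_\bullet\leq s\}$. We also let the Wulff shape vary with the level. However, the isoperimetric inequality retains only its volume, and ignores that level sets of different shapes must fit inside one another. We keep this information by adding the successive Wulff shapes in the sense of Minkowski. The main step is to show that no Sobolev function does essentially better than those whose level sets are such sums. To this end, we estimate the decrease of $u$ along random paths which spread evenly over these sums.

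Bounding a capacity from below by random paths is a classical device, see \cite{LyPe}. The truncation argument that turns such bounds into Sobolev inequalities is due to Maz'ya \cite{Ma}. We make no attempt to find sharp constants. Moreover, in the absence of doubling, our formula for the optimal target is variational: it involves the minimization of a polynomial whose coefficients are mixed volumes.

\section{Notation and background}

Throughout, $n\geq2$ unless otherwise stated. The relations $\lesssim$ and $\approx$ hold up to constants that depend only on $n$, unless other dependences are declared.

\subsection{Convex bodies}
By a \emph{body} we mean a compact convex set with nonempty interior which is symmetric about $0$. Its support function is $h_E(\xi)=\max_{x\in E}\sprod{\xi}{x}$, and its polar is $E^\circ=\{h_E\leq1\}$. By John's theorem, $|E||E^\circ|\approx1$. For $v\neq0$, let $\pi_v$ be the orthogonal projection onto $v^\perp$, and let $|\pi_vE|$ denote $(n-1)$-dimensional measure. Then
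\begin{equation}\label{chord}
|E+[-v,v]|=|E|+2|v||\pi_vE|,\qquad\text{and}\qquad|E|\leq2|v||\pi_vE|\quad\text{if }v\notin\inte E.
\end{equation}
The inequality holds because the chord through $0$ is the longest one parallel to $v$. We refer to \cite{Sc} for these matters.

\subsection{Young functions}
We fix a function $\Phi:\rn\to[0,\infty]$ which is even, convex, lower semicontinuous, finite near $0$, and such that $\Phi(0)=0$ and $\Phi(\xi)\to\infty$ as $|\xi|\to\infty$. Its conjugate $\Phi_\bullet(\eta)=\sup_\xi(\sprod{\xi}{\eta}-\Phi(\xi))$ has the same properties. Formula \eqref{key} is \cite[Lemma 4.1]{BCG}, applied to $\Phi_\bullet$. The normalized Wulff shapes are the bodies
\[
W_s=\frac1s\{\Phi_\bullet\leq s\}\qquad\text{for }s>0.
\]
We call $\Phi$ \emph{doubling} if there is $K\geq2$ such that $\Phi(2\xi)\leq K\Phi(\xi)$ for all $\xi$. We denote by $r(s)$ the radius of a ball with the same volume as $\{\Phi\leq s\}$. The function $r$ is concave, and it is the right-continuous inverse of $\Phi_\star$. Accordingly, we write $\Phi_n^{-1}(\tau)=G_{\Phi_\star}(r(\tau))$, which may be infinite.

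\subsection{Sobolev functions}
Let $\Omega$ be an open convex set, symmetric about $0$. The main cases are $\Omega=\rn$ and the unit ball $B$. If $|\Omega|=\infty$, then $1/|\Omega|$ means $0$. Set $\mu_u(t)=|\{|u|>t\}|$. The class $V_0^{1,\Phi}(\Omega)$ consists of those $u\in W^{1,1}_{\rm loc}(\rn)$ which vanish a.e.\ outside $\Omega$, have finite energy \eqref{energy}, and satisfy $\mu_u(t)<\infty$ for all $t>0$.

Rearrangement-invariant spaces are understood as in \cite{BS}, so they have the Fatou property. We say that such a space $X(\Omega)$ is a \emph{target} if
\[
\sup\bigg\{\|u\|_X:\ u\in V_0^{1,\Phi}(\Omega),\ \int_\rn\Phi(\nabla u)\,dx\leq1\bigg\}<\infty.
\]
This is the Sobolev inequality $\|u\|_X\leq c\|\nabla u\|_{L^\Phi}$ for the Luxemburg norm.

\subsection{Stacks}
A \emph{stack} $S$ is a finite family of pairs $(a_j,s_j)$ of positive numbers, called \emph{layers}. Its \emph{height} and its \emph{steepness} are
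\[
\hgt(S)=\sum_ja_j,\qquad\sigma(S)=\max_js_j.
\]
We set
\[
E_S(s)=\sum_{j:\,s_j>s}a_jW_{s_j}\quad\text{for }s\geq0,\qquad\cV(S)=\int_0^\infty|E_S(s)|\,ds,
\]
and call $E_S(0)$ the \emph{base} and $\cV(S)$ the \emph{cost} of $S$. In terms of mixed volumes,
\[
\cV(S)=\sum_{j_1,\dots,j_n}\min\{s_{j_1},\dots,s_{j_n}\}\,V(W_{s_{j_1}},\dots,W_{s_{j_n}})\,a_{j_1}\cdots a_{j_n}.
\]
A stack is \emph{admissible} in $\Omega$ if its base lies in $\Omega$ and its cost is at most $1$. With the convention $\inf\emptyset=\infty$, define, for $t,m,\tau>0$,
\begin{align*}
C_\Omega(t,m)&=\inf\{\cV(S)+m\,\sigma(S):\ \hgt(S)=t,\ E_S(0)\subset\Omega\},\\
\Phi_\Omega(t)&=\inf\{\sigma(S):\ \hgt(S)=t,\ S\text{ admissible in }\Omega\},\\
H_\Omega(\tau)&=\sup\{\hgt(S):\ \sigma(S)\leq\tau,\ S\text{ admissible in }\Omega\},
\end{align*}
and set $C_\Omega(t,0)=\Phi_\Omega(0)=0$. These functions are non-decreasing in each variable, and $H_\Omega$ is a generalized inverse of $\Phi_\Omega$. The function $C_\Omega$ is concave in $m>0$, and is therefore a Borel function.

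\section{Main results}

Our first result is an estimate for the distribution function which, unlike symmetrization, can be reversed for every $\Phi$.

\begin{thm}\label{t:main}
There exists a constant $c=c(n)$ with the following properties.
\begin{enumerate}[(i)]
\item If $u\in V_0^{1,\Phi}(\Omega)$, then
\[
\int_0^\infty C_\Omega\big(t/c,\mu_u(t)\big)\frac{dt}t\leq\int_\rn\Phi(\nabla u)\,dx.
\]
\item Let $f$ be a simple function with $|\{f\neq0\}|<2^{-n}|\Omega|$, and let $\varepsilon>0$. If the right-hand side below is finite, then there exists a Lipschitz function $u$, compactly supported in $\Omega$, such that $\mu_u\geq\mu_f$ and
\[
\int_\rn\Phi(\nabla u)\,dx\leq c\int_0^\infty C_\Omega\big(ct,\mu_f(t)\big)\frac{dt}t+\varepsilon.
\]
\end{enumerate}
\end{thm}

\begin{corollary}\label{c:ri}
A rearrangement-invariant space $X(\Omega)$ is a target if and only if its norm is bounded on the set of those measurable $f:\Omega\to\R$ such that $\mu_f$ is finite on $(0,\infty)$ and
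\begin{equation}\label{modular}
\int_0^\infty C_\Omega\big(t,\mu_f(t)\big)\frac{dt}t\leq1.
\end{equation}
\end{corollary}

The next theorem shows that $\Phi_\Omega$ is the optimal Sobolev conjugate of $\Phi$.

\begin{thm}\label{t:orlicz}
\begin{enumerate}[(i)]
\item There exists $c=c(n)$ such that
\[
\int_\Omega\Phi_\Omega(|u|/c)\,dx\leq\int_\rn\Phi(\nabla u)\,dx
\]
for every $u\in V_0^{1,\Phi}(\Omega)$ for which the right-hand side is at most $1$.
\item Let $A$ be a Young function. Then $L^A(\Omega)$ is a target if and only if there exists $c>0$ such that
\begin{equation}\label{dom}
A(t/c)\leq\max\{\Phi_\Omega(t),1/|\Omega|\}\qquad\text{for all }t>0.
\end{equation}
In particular, $L^\infty(\Omega)$ is a target if and only if the heights of the admissible stacks are bounded.
\item If $\Phi_\Omega\equiv0$, no Orlicz space is a target. Otherwise, $\widehat\Phi_\Omega(t)=\int_0^t\Phi_\Omega(\rho)\,d\rho/\rho$ is a Young function, $\Phi_\Omega(t/2)\leq\widehat\Phi_\Omega(t)\leq\Phi_\Omega(t)$, and $L^{\widehat\Phi_\Omega}(\Omega)$ is the smallest Orlicz target.
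\end{enumerate}
\end{thm}

\begin{remark}
Every nonempty bounded open set lies between two balls, and the change of variables $u\mapsto u(x_0+Rx)/R$ multiplies the energy by $R^{-n}$. Hence $\widehat\Phi_B$ generates the optimal Orlicz target for functions vanishing outside any such set.
\end{remark}

To compare these results with those of \cite{Ci2,Ci3}, set
\[
J(\sigma,\tau)=\bigg(\int_\sigma^\tau\big(s|W_s|\big)^{-\frac1{n-1}}\frac{ds}s\bigg)^{\frac1{n'}}\qquad\text{for }0\leq\sigma<\tau.
\]

\begin{thm}\label{t:doubling}
\begin{enumerate}[(i)]
\item For every $\Phi$ and every $\tau>0$, one has $H_\rn(\tau)\lesssim J(0,\tau)\approx\Phi_n^{-1}(\tau)$.
\item Assume that $\Phi$ is doubling. Then, for $\tau>0$ and with constants depending on $n$ and $K$,
\[
H_\rn(\tau)\approx J(0,\tau),\qquad H_B(\tau)\approx\sup_{0<\sigma\leq\tau}\min\Big\{J(\sigma/2,\tau),\frac1{\diam W_\sigma}\Big\}.
\]
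Moreover, $\Phi$ and $\Phi_\star(|\cdot|)$ have the same rearrangement-invariant targets in $\rn$.
\end{enumerate}
\end{thm}

Part (i) shows that Theorem \ref{t:orlicz} contains the embedding into $L^{\Phi_n}$. Part (ii) shows that the embeddings of \cite{Ci2,Ci3} are optimal in $\rn$ for all doubling $\Phi$.

\begin{example}
Let $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$, with $p_i\geq1$ and $\sum_i1/p_i>1$. Define $p^*$ by $n/p^*=\sum_i1/p_i-1$. The body $W_s$ is comparable to a box with sides $s^{-1/p_i}$. Hence, up to constants depending on the exponents, $H_\rn(\tau)\approx\tau^{1/p^*}$, and $H_B(\tau)\approx\tau^{1/q}$ for $\tau\geq1$, where $q=\max\{p^*,p_1,\dots,p_n\}$. These are the exponents of \cite{Tro} and \cite{FGK}.
\end{example}

Our last result shows that the doubling condition cannot be dropped. We write $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$.

\begin{proposition}\label{p:exp}
Let $\alpha\geq0$, $\beta\geq1$, $\kappa=n-2-\alpha+1/\beta$, and
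\[
\Phi(\xi)=|\xi|+e^{|\xi_1|^\beta}-1+|\xi'|^{n-1}\log^\alpha(e+|\xi'|).
\]
Let $\Omega=\rn$ or $\Omega=B$. Then, for large $\tau$ and with constants depending on $n,\alpha,\beta$,
\[
H_\Omega(\tau)\approx\begin{cases}(\log\tau)^{1/q}&\text{if }\kappa>0,\\(\log\log\tau)^{1/n'}&\text{if }\kappa=0,\\1&\text{if }\kappa<0,\end{cases}
\]
where $q=n/\kappa$ if $\Omega=\rn$, and $q=\max\{n/\kappa,\beta\}$ if $\Omega=B$. The function $\Phi_n^{-1}$ behaves as in the formula for $H_\rn$, but with $\kappa+1$ in place of $\kappa$.
\end{proposition}

Thus the optimal Orlicz target in $B$ is $\exp L^q$, $\exp\exp L^{n'}$ or $L^\infty$ in the three cases. The space $L^{\Phi_n}$ is not optimal, in $B$ or in $\rn$, whenever $\kappa\geq-1$.

\section{Technical lemmas on convex bodies}

We first record what \eqref{key} says about the bodies $W_s$.

\begin{lemma}\label{l:W}
Let $0<s\leq\rho$ and $\xi\in\rn$. Then $\frac s\rho W_s\subset W_\rho\subset W_s$, and
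\begin{gather}
h_{W_s}(\xi)\leq1+\Phi(\xi)/s,\label{W1}\\
h_{W_s}(\xi)\leq1\quad\Longrightarrow\quad\Phi(\xi)\leq s.\label{W2}
\end{gather}
In particular, $\frac12\{\Phi\leq s\}\subset W_s^\circ\subset\{\Phi\leq s\}$, and $|W_s|\approx r(s)^{-n}$.
\end{lemma}

\begin{proof}
Set $L_s=\{\Phi_\bullet\leq s\}$. Since $\Phi_\bullet$ is convex and vanishes at $0$, we have $L_s\subset L_\rho\subset\frac\rho sL_s$. This gives the first inclusions. Inequality \eqref{W1} is immediate from \eqref{key}. If $h_{L_s}(\xi)\leq s$, then $h_{L_\lambda}(\xi)-\lambda$ is at most $s$ for $\lambda\leq s$, and at most $0$ for $\lambda\geq s$. Hence \eqref{key} gives \eqref{W2}. The last assertions follow from \eqref{W1}, \eqref{W2} and $|W_s||W_s^\circ|\approx1$.
\end{proof}

\begin{lemma}\label{l:stack}
Let $S=\{(a_j,s_j)\}$ be a stack.
\begin{enumerate}[(i)]
\item Removing layers or decreasing the $a_j$ does not increase the base, the cost or the steepness. Multiplying all the $a_j$ by $\lambda$ multiplies the cost by $\lambda^n$.
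\item If $0<\lambda<1$, the stack $S_\lambda=\{(\lambda a_j,\lambda s_j)\}$ satisfies $E_{S_\lambda}(0)\subset E_S(0)$ and $\cV(S_\lambda)\leq\lambda\cV(S)$.
\item For any enumeration of the layers, $\cV(S)\leq\sum_ks_k\big|\sum_{j\leq k}a_jW_{s_j}\big|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Since $\lambda W_{\lambda s}\subset W_s$, we have $E_{S_\lambda}(\lambda s)\subset E_S(s)$, and (ii) follows. If $k$ is the last index with $s_k>s$, then $E_S(s)\subset\sum_{j\leq k}a_jW_{s_j}$. Thus $|E_S(s)|\leq\sum_{k:\,s_k>s}|\sum_{j\leq k}a_jW_{s_j}|$, and integration in $s$ gives (iii).
\end{proof}

The next lemma provides a random path which, at every time, is spread over a given Minkowski sum. Independent increments would not do, since their sums concentrate.

\begin{lemma}\label{l:cloud}
Let $n\geq1$, let $E_0,D_0,D_1,\dots$ be bodies in $\rn$, and set $E_{k+1}=E_k+D_k$. There exist random vectors $Y\in nE_0$ and $Z_k\in2n^2D_k$ such that, for every $k\geq0$ and $\lambda\in[0,1]$, the vector
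\begin{equation}\label{cloud}
Y+\sum_{j<k}Z_j+\lambda Z_k
\end{equation}
has a density bounded by $2^{n-1}/|E_k|$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. If $n=1$, write $E_0=[-y,y]$ and $D_k=[-z_k,z_k]$, and take $Y=\zeta y$, $Z_k=\zeta z_k$, with $\zeta$ uniformly distributed in $[-1,1]$.

Let $n\geq2$. Set $k_0=0$, and let $k_{i+1}$ be the least $k$ such that $2E_{k_i}\subset E_k$. If there is none, set $k_{i+1}=\infty$ and stop. Let $I_i=\{k:k_i\leq k<k_{i+1}\}$. The increasing open sets $\inte E_k$, $k\in I_i$, do not cover the compact set $2E_{k_i}$. Hence there is $v_i\in E_{k_i}$ with $2v_i\notin\inte E_k$ for all $k\in I_i$. Write $\pi_i=\pi_{v_i}$. By \eqref{chord},
\begin{equation}\label{slow}
|E_k|\leq4|v_i||\pi_iE_k|\qquad\text{for }k\in I_i.
\end{equation}
If $i\geq1$, then $E_{k_i}\subset\frac12E_{k_i}+\sum_{j\in I_{i-1}}D_j$. Passing to support functions, we get
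\begin{equation}\label{renew}
E_{k_i}\subset2\sum_{j\in I_{i-1}}D_j.
\end{equation}

For each $i$, apply the induction hypothesis in $v_i^\perp$ to the bodies $\pi_iE_{k_i}$ and $\pi_iD_j$, $j\geq k_i$. We obtain random vectors $Y_i'$ and $Z_j'$, of which we keep only those with $j\in I_i$. Let $\zeta_i$ be uniformly distributed in $[-1,1]$ and independent of them. We take the families $\omega_i=(\zeta_i,Y_i',(Z_j')_{j\in I_i})$ to be mutually independent.

Choose $\widetilde Y_i\in(n-1)E_{k_i}$ and $\widetilde Z_j\in2(n-1)^2D_j$, $j\in I_i$, whose images under $\pi_i$ are $Y_i'$ and $Z_j'$. Set
\[
U_i=\widetilde Y_i+\zeta_iv_i\in nE_{k_i}.
\]
For $i\geq1$, use \eqref{renew} to write $U_i=\sum_{j\in I_{i-1}}U_{i,j}$ with $U_{i,j}\in2nD_j$. Each of these choices is made in a compact convex set, and is a Borel function of the datum if we take the element of least norm. Define
\[
Y=U_0,\qquad Z_j=\widetilde Z_j+U_{i+1,j}\quad\text{for }j\in I_i,
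\]
where the last term is omitted if $I_i$ is infinite. Then $Z_j\in2n^2D_j$, since $2(n-1)^2+2n\leq2n^2$.

Let $k\in I_i$. The vector \eqref{cloud} is the sum of a vector independent of $\omega_i$ and of
\[
\zeta_iv_i+R,\qquad\text{where}\quad R=\widetilde Y_i+\sum_{k_i\leq j<k}\widetilde Z_j+\lambda\widetilde Z_k.
\]
Adding an independent vector preserves a bound on the density, so it suffices to consider $\zeta_iv_i+R$. The vector $R$ is independent of $\zeta_i$, and $\pi_iR$ has density at most $2^{n-2}/|\pi_iE_k|$. Hence, for every Borel set $G$,
\[
\mathbb P(\zeta_iv_i+R\in G)\leq\frac{\Ex\,\mathcal H^1\big(G\cap(\pi_iR+\R v_i)\big)}{2|v_i|}\leq\frac{2^{n-2}|G|}{2|v_i||\pi_iE_k|}\leq\frac{2^{n-1}|G|}{|E_k|},
\]
by Fubini's theorem and \eqref{slow}.
\end{proof}

A deterministic drift will keep the paths away from the regions that they have already crossed.

\begin{lemma}\label{l:drift}
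Let $E_k$ and $D_k$ be as in Lemma \ref{l:cloud}, with $n\geq2$, and let $b>0$. Assume that $D_k\subset3E_k$ and $D_k\not\subset\inte(3E_k)$ for every $k$. Then
\begin{equation}\label{growth}
4|E_k|\leq|E_{k+1}|\leq4^n|E_k|.
\end{equation}
Moreover, there exist $d_k\in D_k$ such that, with $\gamma_k=18b\sum_{j<k}d_j$, no point belongs to more than two of the sets
\[
\Gamma_k=[\gamma_k,\gamma_{k+1}]+bE_{k+1}.
\]
\end{lemma}

\begin{proof}
Choose $d_k\in D_k\cap\partial(3E_k)$. By \eqref{chord}, $|E_k|\leq\frac23|d_k||\pi_{d_k}E_k|$, so $|E_k+[-d_k,d_k]|\geq4|E_k|$. Since $E_{k+1}\subset4E_k$, we obtain \eqref{growth}.

Choose $\theta_k\in\rn$ with $h_{E_k}(\theta_k)=1$ and $\sprod{\theta_k}{d_k}=3$. The pair $(d_k,\theta_k)$ may be replaced with its opposite. We can therefore arrange, inductively, that $\sprod{\theta_k}{d_{k+1}}\geq0$. Note that $\gamma_j\in18bE_k$ for $j\leq k$.

If $j\leq k-1$, then $\Gamma_j\subset19bE_k$, so $\sprod{\theta_k}{x}\leq19b$ on $\Gamma_j$. On the other hand, $E_{k+2}\subset16E_k$. Thus, for $x\in\Gamma_{k+1}$,
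\[
\sprod{\theta_k}{x}\geq\sprod{\theta_k}{\gamma_{k+1}}-16b\geq54b-18b-16b=20b.
\]
Hence $\Gamma_i\cap\Gamma_j=\emptyset$ whenever $i\geq j+2$.
\end{proof}

\section{Technical lemmas on Sobolev functions}

The two lemmas of this section lead from stacks to functions, and back.

\begin{lemma}\label{l:test}
Let $S$ be a stack with base in $\Omega$, and let $0<m<|\Omega|$. There exists a Lipschitz function $w\geq0$, compactly supported in $\Omega$, which equals $\hgt(S)/2$ on a set of measure $2^{-n}m$ and satisfies
\[
\int_\rn\Phi(\nabla w)\,dx\leq\cV(S)+m\,\sigma(S).
\]
\end{lemma}

\begin{proof}
Order the layers so that $s_1\geq\dots\geq s_N$. The sets $\sum_{i<j}a_iW_{s_i}+\lambda a_jW_{s_j}$, with $1\leq j\leq N$ and $\lambda\in[0,1]$, form a continuous increasing chain from $\{0\}$ to $E_S(0)$. All the sets $E_S(s)$ belong to it. Prolong the chain by the sets $(1-\lambda)E_S(0)+\lambda G'$, where $G'$ is a body with $E_S(0)\subset G'\subset\Omega$ and $|G'|\geq m$. Let $G$ be a member of the chain with $|G|=m$. For each $s$, one of the sets $G$ and $E_S(s)$ contains the other. Therefore
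\begin{equation}\label{fat}
|G+E_S(s)|\leq2^n\big(m+|E_S(s)|\big).
\end{equation}

Set $F_0=G$, $F_j=F_{j-1}+a_jW_{s_j}$, and
\[
g_j(x)=\min\{\lambda\geq0:x\in F_{j-1}+\lambda W_{s_j}\},\qquad v=\sum_j(a_j-g_j)_+.
\]
Since $|g_j(x+y)-g_j(x)|\leq\lambda$ for $y\in\lambda W_{s_j}$, the function $g_j$ is Lipschitz and $h_{W_{s_j}}(\nabla g_j)\leq1$ a.e. The $j$-th term of $v$ equals $a_j$ on $F_{j-1}$ and vanishes outside $F_j$. By \eqref{W2}, $\Phi(\nabla v)\leq s_j$ a.e.\ in $F_j\setminus F_{j-1}$, while $\nabla v=0$ a.e.\ in $G$ and outside $F_N$.

Thus $\{\Phi(\nabla v)>s\}$ is contained in $G+E_S(s)$ up to a null set, and is null for $s\geq\sigma(S)$. Integrating \eqref{fat} over $(0,\sigma(S))$ gives $\int\Phi(\nabla v)\,dx\leq2^n(m\sigma(S)+\cV(S))$. Finally, $v=\hgt(S)$ on $G$, and $F_N\subset2\Omega$. The function $w(x)=v(2x)/2$ has the required properties.
\end{proof}

\begin{lemma}\label{l:weak}
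There exists $c_0=c_0(n)$ with the following property. Let $u\in V_0^{1,\Phi}(\Omega)$ and $\mathcal E>0$ be such that $\int\Phi(\nabla u)\,dx\leq\mathcal E$. Assume that $|u|\geq t>0$ on a set $A$ of measure $m\in(0,\infty)$. Then there is a stack $S$ with $\hgt(S)=t/c_0$ and
\begin{equation}\label{good}
E_S(0)\subset\Omega,\qquad\sigma(S)\leq\mathcal E/m,\qquad\cV(S)\leq\mathcal E.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ with $\min\{|u|,t\}$, we may assume that $0\leq u\leq t$ and $u=t$ on $A$. We use Borel representatives of $u$ and $\nabla u$, with $u=0$ everywhere outside $\Omega$. Set $f=\Phi(\nabla u)$ and $\tau=\mathcal E/m$.

Let $T>0$ be such that no stack satisfying \eqref{good} has height $T$. It suffices to show that $t\lesssim T$. Set
\[
F=4^{-n}\mathcal E/T.
\]

\emph{Step 1: choice of the Wulff shapes.} Let $E_0=a_*W_\tau$, with $a_*\in(0,T]$ so small that $E_0\subset\Omega$. Suppose that $E_k$ has been defined. For $s\in(0,\tau]$, set
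\[
a(s)=\max\{a:aW_s\subset3E_k\},\qquad\varphi(s)=\frac{s|E_k|}{a(s)}.
\]
These functions are continuous, by Lemma \ref{l:W}. We choose $s_k\in(0,\tau]$ as follows.
\begin{enumerate}[(I)]
\item If $\varphi(\tau)\leq F$, let $s_k=\tau$.
\item If $\varphi(\tau)>F$ and $\varphi$ attains the value $F$, let $s_k$ be such that $\varphi(s_k)=F$.
\item Otherwise $\varphi>F$ in $(0,\tau]$, so that $a(s)\leq s|E_k|/F$. Let $s_k$ be so small that $a(s_k)\leq2^{-k-1}T$.
\end{enumerate}
Set $a_k=a(s_k)$, $D_k=a_kW_{s_k}$ and $E_{k+1}=E_k+D_k$. The assumptions of Lemma \ref{l:drift} are fulfilled. Moreover,
\begin{align}
s_k|E_k|&\leq Fa_k&&\text{if $k$ is of type (I) or (II),}\label{flux1}\\
s_k|E_k|&\geq Fa_k&&\text{if $k$ is of type (II) or (III).}\label{flux2}
\end{align}

\emph{Step 2: the total height.} Let $N=\sup\{k:E_k\subset\Omega\}$, possibly $N=\infty$. We claim that
\begin{equation}\label{total}
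a_*+\sum_{k<N}a_k\leq3T.
\end{equation}
The indices of type (III) contribute at most $T$. Consider a stack $S$ made of finitely many layers $(a_k,s_k)$ of type (I) or (II), with $k<N$. Its base lies in $\Omega$, and $\sigma(S)\leq\tau$. By Lemma \ref{l:stack}(iii), \eqref{growth} and \eqref{flux1}, summing over its layers,
\[
\cV(S)\leq\sum s_k|E_{k+1}|\leq4^nF\hgt(S)=\mathcal E\hgt(S)/T.
\]
If $\hgt(S)\geq T$, multiplying its $a_k$ by $T/\hgt(S)$ would give a stack of height $T$ satisfying \eqref{good}. Hence $\hgt(S)<T$, and \eqref{total} follows.

\emph{Step 3: a random path.} Let $Y$ and $Z_k$ be given by Lemma \ref{l:cloud}. Let $d_k$ and $\Gamma_k$ be given by Lemma \ref{l:drift}, with $b=2n^2$. Define
\[
Q_k=Z_k+18b\,d_k\in19b\,a_kW_{s_k},\qquad R_k=Y+\sum_{j<k}Q_j.
\]
For $\lambda\in[0,1]$, the vector $R_k+\lambda Q_k$ takes values in $\Gamma_k$ and has density at most $2^{n-1}/|E_k|$. Let $X$ be uniformly distributed in $A$ and independent of all these vectors.

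For fixed $y,z\in\rn$, the identity $u(x+y+z)-u(x+y)=\int_0^1\sprod{\nabla u(x+y+\lambda z)}{z}\,d\lambda$ holds for a.e.\ $x$. Consequently, if the pair $(R,Q)$ is independent of $X$, then
\begin{equation}\label{segment}
\Ex|u(X+R+Q)-u(X+R)|\leq\int_0^1\Ex\,|\sprod{\nabla u(X+R+\lambda Q)}{Q}|\,d\lambda.
\end{equation}
We have two bounds for the mean of $f$. Averaging first in $X$ gives
\begin{equation}\label{mean1}
\Ex f(X+R)\leq\mathcal E/m=\tau
\end{equation}
for every $R$ independent of $X$. Averaging first in the other variables gives
\begin{equation}\label{mean2}
\Ex f(X+R_k+\lambda Q_k)\leq\frac{2^{n-1}\mathcal E_k}{|E_k|},\qquad\text{where}\quad\mathcal E_k=\Ex\int_{X+\Gamma_k}f\,dx.
\end{equation}
By Lemma \ref{l:drift}, $\sum_k\mathcal E_k\leq2\mathcal E$.

From \eqref{segment}, \eqref{W1} and \eqref{mean1}, we get $\Ex|u(X+Y)-u(X)|\leq2na_*$. Similarly,
\[
\Ex|u(X+R_{k+1})-u(X+R_k)|\leq19b\,a_k\bigg(1+\frac1{s_k}\int_0^1\Ex f(X+R_k+\lambda Q_k)\,d\lambda\bigg).
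\]
If $k$ is of type (I), the right-hand side is at most $38b\,a_k$, by \eqref{mean1}. Otherwise it is at most $19b(a_k+2^{n-1}\mathcal E_k/F)$, by \eqref{mean2} and \eqref{flux2}. We sum over $k$, and use \eqref{total}, $u(X)=t$ and $\mathcal E/F=4^nT$. This yields
\begin{equation}\label{drop}
t\leq\Ex\,u(X+R_M)+c(n)T\qquad\text{for every finite }M\leq N.
\end{equation}

\emph{Step 4: the end of the path.} Assume that $N=\infty$. For every $\varepsilon>0$,
\[
\Ex\,u(X+R_M)\leq\varepsilon+2^{n-1}t\,\mu_u(\varepsilon)/|E_M|.
\]
Since $|E_M|\to\infty$ by \eqref{growth}, inequality \eqref{drop} gives $t\lesssim T$.

Assume now that $N<\infty$. Since $E_{N+1}\subset4E_N$, there exists $z\in4E_N\setminus\Omega$. By convexity and symmetry, $x$ and $x+2z$ cannot both lie in $\Omega$. Hence $u(x)\leq|u(x+2z)-u(x)|$ for every $x$. By \eqref{W1},
\[
|\sprod{\nabla u}{2z}|\leq8h_{E_N}(\nabla u)\leq8a_*\Big(1+\frac f\tau\Big)+8\sum_{k<N}a_k\Big(1+\frac f{s_k}\Big).
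\]
The mean of $f(X+R_N+2\lambda z)$ is at most $\tau$, and also at most $2^{n-1}\mathcal E/|E_N|$. We use the first bound for the term with $a_*$ and for the indices of type (I). For the other indices we use the second bound and \eqref{flux2}. From \eqref{segment}, \eqref{total} and \eqref{growth} we obtain
\[
\Ex\,u(X+R_N)\lesssim T+\frac{\mathcal E}F\sum_{k<N}\frac{|E_k|}{|E_N|}\lesssim T.
\]
Again, \eqref{drop} gives $t\lesssim T$.
\end{proof}

\section{Proofs of the main results}

Given $u\in V_0^{1,\Phi}(\Omega)$ and $k\in\mathbb Z$, set
\[
u_k=\min\{(|u|-2^k)_+,2^k\},\qquad e_k=\int_\rn\Phi(\nabla u_k)\,dx,\qquad m_k=\mu_u(2^{k+1}).
\]
Then $\sum_ke_k\leq\int\Phi(\nabla u)\,dx$, and $u_k=2^k$ on a set of measure $m_k$.

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Part (i).} If $m_k>0$, apply Lemma \ref{l:weak} to $u_k$ with any $\mathcal E>e_k$, and then Lemma \ref{l:stack}(ii) with $\lambda=1/2$. Letting $\mathcal E\downarrow e_k$ gives $C_\Omega(2^{k-1}/c_0,m_k)\leq e_k$. This also holds if $m_k=0$. For $c\geq8c_0$, monotonicity yields
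\[
\int_{2^{k+1}}^{2^{k+2}}C_\Omega\big(t/c,\mu_u(t)\big)\frac{dt}t\leq e_k.
\]
It remains to sum over $k$.

\emph{Part (ii).} Assume that $f\neq0$, and choose $k_0$ such that $2^{k_0}$ is smaller than every positive value of $|f|$. Consider the finitely many $k\geq k_0$ for which $\nu_k=\mu_f(2^k)>0$. Since $C_\Omega(t,2^nm)\leq2^nC_\Omega(t,m)$, Lemma \ref{l:test} provides funct$\!$ions $w_k$ which equal $2^{k+1}$ on a set of measure $\nu_k$ and satisfy
\[
\sum_k\int_\rn\Phi(\nabla w_k)\,dx\leq2^n\sum_kC_\Omega(2^{k+2},\nu_k)+\varepsilon\leq\frac{2^n}{\log2}\int_0^\infty C_\Omega\big(8t,\mu_f(t)\big)\frac{dt}t+\varepsilon.
\]
Let $u=\max_kw_k$. Its energy is bounded by the sum on the left. If $2^k\leq t<2^{k+1}$ with $k\geq k_0$, then $\mu_u(t)\geq\nu_k\geq\mu_f(t)$. If $t<2^{k_0}$, then $\mu_u(t)\geq\nu_{k_0}=\mu_f(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ri}]
If $u$ has energy at most $1$, then $u/c$ satisfies \eqref{modular}, by Theorem \ref{t:main}(i). This proves sufficiency.

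Conversely, let $X(\Omega)$ be a target and let $f$ satisfy \eqref{modular}. By the Fatou property, we may assume that $f$ is simple and that $|\{f\neq0\}|<\infty$. After splitting $f$ into at most $2^n+1$ pieces, we may also assume that $|\{f\neq0\}|<2^{-n}|\Omega|$. Theorem \ref{t:main}(ii), applied to $f/c$, gives $u$ with $\|f\|_X\leq c\|u\|_X$ and with energy at most $c+1$. By convexity, $u/(c+1)$ has energy at most $1$. Hence $\|f\|_X$ is bounded independently of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orlicz}]
\emph{Part (i).} Here $e_k\leq1$. If $m_k>0$, Lemma \ref{l:weak} applied with a positive $\mathcal E\in[e_k,1]$ produces an admissible stack. Hence $m_k\Phi_\Omega(2^k/c_0)\leq e_k$, and
\[
\int_\Omega\Phi_\Omega\Big(\frac{|u|}{4c_0}\Big)dx\leq\sum_{k:\,m_k>0}m_k\Phi_\Omega(2^k/c_0)\leq\int_\rn\Phi(\nabla u)\,dx.
\]

\emph{Part (ii).} Condition \eqref{dom} is sufficient, by Part (i). Conversely, assume that $\|u\|_{L^A}\leq c$ whenever $u$ has energy at most $1$. Let $\tau>\max\{\Phi_\Omega(t),1/|\Omega|\}$, and choose an admissible stack with height $t$ and steepness less than $\tau$. Let $w$ be given by Lemma \ref{l:test}, with $m=1/\tau$. The function $w/2$ has energy at most $1$, and equals $t/4$ on a set of measure $2^{-n}/\tau$. Hence $A(t/(4c))\leq2^n\tau$, and $A(2^{-n-2}t/c)\leq\tau$ by convexity. This proves \eqref{dom}. The assertion on $L^\infty$ corresponds to the choice $A=0$ in $[0,1]$ and $A=\infty$ in $(1,\infty)$.

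\emph{Part (iii).} By Lemma \ref{l:stack}(ii), $\Phi_\Omega(t)/t$ is non-decreasing. It is finite for small $t$, since the stack $\{(t,1)\}$ is then admissible. Thus $\widehat\Phi_\Omega$ is convex and satisfies the stated inequalities. The other assertions follow from Part (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:doubling}]
Fix $0<\sigma\leq\tau$. Set $\tau_i=2^{-i}\tau$, and let $I$ be the largest $i$ with $\tau_i\geq\sigma$. Set $b_i=(\tau_i|W_{\tau_i}|)^{-1/(n-1)}$. By Lemma \ref{l:W},
\[
\sum_{i=0}^Ib_i\approx J(\sigma/2,\tau)^{n'}.
\]

\emph{Part (i).} Let $S$ be a stack with all $s_j$ in $[\sigma,\tau]$. Let $g_i$ be the total height of its layers with $s_j\in(\tau_{i+1},\tau_i]$. For $s\in(\tau_{i+2},\tau_{i+1}]$ we have $E_S(s)\supset g_iW_{\tau_i}$. Hence $\cV(S)\geq\frac14\sum_ig_i^nb_i^{1-n}$. By H\"older's inequality,
\begin{equation}\label{upper}
\hgt(S)\lesssim\cV(S)^{1/n}J(\sigma/2,\tau).
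\end{equation}
This proves that $H_\rn(\tau)\lesssim J(0,\tau)$.

Next, write $\Phi_\star(t)^{-1/(n-1)}=\frac1{n-1}\int_{\Phi_\star(t)}^\infty s^{-n'}ds$. Fubini's theorem gives
\[
\Phi_n^{-1}(\tau)^{n'}=\frac1n\int_0^\infty\Big(\frac{\min\{r(s),r(\tau)\}}s\Big)^{n'}ds.
\]
Since $r$ is concave, the integral over $(\tau,\infty)$ is bounded by a constant times the integral over $(\tau/2,\tau)$. As $|W_s|\approx r(s)^{-n}$, we conclude that $\Phi_n^{-1}(\tau)\approx J(0,\tau)$.

\emph{Part (ii).} Constants may now depend on $K$. The doubling condition implies that $\Phi_\bullet(K\eta/2)\geq K\Phi_\bullet(\eta)$, whence $W_{Ks}\subset\frac12W_s$. Thus, with $2\delta=1/\log_2K$,
\[
W_{\tau_i}\subset2^{1-2\delta(j-i)}W_{\tau_j}\qquad\text{for }i\leq j.
\]
Let $\mathcal G$ be the set of those $j\in\{0,\dots,I\}$ such that $b_i\leq2^{\delta|i-j|}b_j$ for all $i\in\{0,\dots,I\}$. Given $i$, an index $j$ that maximizes $2^{-\delta|i-j|}b_j$ belongs to $\mathcal G$, by the triangle inequality, and satisfies $b_i\leq2^{-\delta|i-j|}b_j$. Therefore
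\[
\Sigma:=\sum_{j\in\mathcal G}b_j\approx\sum_{i=0}^Ib_i.
\]
For $j\in\mathcal G$ we have $\sum_{i\leq j}b_iW_{\tau_i}\subset c\,b_jW_{\tau_j}$. By Lemma \ref{l:stack}(iii), the stack $\{(\lambda b_j,\tau_j)\}_{j\in\mathcal G}$ has cost at most $c^n\lambda^n\Sigma$. The choice $\lambda=c^{-1}\Sigma^{-1/n}$ gives a stack $S$ with
\begin{equation}\label{lower}
s_j\in[\sigma,\tau]\ \text{ for all }j,\qquad\cV(S)\leq1,\qquad\hgt(S)\approx J(\sigma/2,\tau).
\end{equation}
Letting $\sigma\to0$ proves the formula for $H_\rn$.

The base of the stack in \eqref{lower} lies in $\hgt(S)W_\sigma$. After reducing its height to $1/\diam W_\sigma$ if necessary, it is admissible in $B$. This gives the lower bound for $H_B$. Conversely, let $S$ be admissible in $B$, with height $T$ and $\sigma(S)\leq\tau$. Choose $\sigma\leq\tau$ so that both the layers with $s_j\leq\sigma$ and those with $s_j\geq\sigma$ have total height at least $T/2$. The former give $\frac T2W_\sigma\subset B$. The latter give $T\lesssim J(\sigma/2,\tau)$, by \eqref{upper}. The formula for $H_B$ follows.

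Finally, $\Phi$ and $\Phi_\star(|\cdot|)$ have the same function $r$. The latter is doubling too, because $r(Ks)\geq2r(s)$. Denote by $H^{(1)},H^{(2)}$ and $C^{(1)},C^{(2)}$ the functions $H_\rn$ and $C_\rn$ associated with them, in either order. We have shown that $H^{(1)}\leq cH^{(2)}$. If $C^{(1)}(t,m)<\mathcal E$, then Lemma \ref{l:stack}(i) gives $H^{(1)}(\mathcal E/m)\geq t\mathcal E^{-1/n}$. So the second function has a stack of height $t/(2c)$, steepness at most $\mathcal E/m$ and cost at most $\mathcal E$. By Lemma \ref{l:stack}(ii), $C^{(2)}(t/(4c),m)\leq\mathcal E$. Hence $C^{(2)}(t/(4c),m)\leq C^{(1)}(t,m)$, and Corollary \ref{c:ri} shows that the targets agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
Constants may depend on $n,\alpha,\beta$. By Lemma \ref{l:W}, $W_s$ is comparable to a ball of radius $1/s$ if $s\leq1$. If $2^{j-1}\leq s\leq2^j$ with $j\geq1$, it is comparable to the cylinder
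\[
\{|x_1|\leq j^{-1/\beta},\ |x'|\leq\rho_j\},\qquad\text{where}\quad\rho_j=(2^{-j}j^\alpha)^{\frac1{n-1}}.
\]
Thus $J(0,1)<\infty$, and $s|W_s|\approx(\log s)^{n-2-\kappa}$ for large $s$. Theorem \ref{t:doubling}(i) gives the assertion on $\Phi_n^{-1}$. Let $\Lambda_l=\{j:2^l\leq j<2^{l+1}\}$ for $l\geq0$. By monotonicity, it suffices to estimate $H_\Omega(\tau)$ when $\log_2\tau=2^{L+1}-1$, with $L$ a large integer.

\emph{Upper bound.} Let $S$ be admissible, with $\sigma(S)\leq\tau$. By \eqref{upper}, the layers with parameter at most $1$ have bounded total height. Let $g_j$ be the total height of the layers with parameter in $(2^{j-1},2^j]$, and set $T_l=\sum_{j\in\Lambda_l}g_j$. For $s\in(2^{j-2},2^{j-1}]$, the set $E_S(s)$ contains a cylinder with length comparable to $\sum_{i\geq j}g_ii^{-1/\beta}$ and radius comparable to $g_j\rho_j$. For $j\in\Lambda_l$, set $P_j=\sum_{i\in\Lambda_l,\,i\geq j}g_i$. Then
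\[
1\geq\cV(S)\gtrsim\sum_l2^{l(\alpha-1/\beta)}\sum_{j\in\Lambda_l}g_j^{n-1}P_j.
\]
Since $\sum_{j\in\Lambda_l}g_jP_j^{1/(n-1)}\geq\int_0^{T_l}x^{1/(n-1)}dx$, H\"older's inequality shows that the inner sum is at least a constant times $2^{-l(n-2)}T_l^n$. Hence
\[
\sum_{l\leq L}2^{-l\kappa}T_l^n\lesssim1.
\]
If $\Omega=B$, the condition on the base also gives $T_l\lesssim2^{l/\beta}$. It follows that $\sum_{l\leq L}T_l$ is at most a constant times $2^{L/q}$, $L^{1/n'}$ or $1$, according as $\kappa>0$, $\kappa=0$ or $\kappa<0$.

\emph{Lower bound.} The case $\kappa<0$ is trivial. For $\lambda>0$, let $S^l$ be the stack $\{(\lambda2^{-l},2^j)\}_{j\in\Lambda_l}$, which has height $\lambda$. Take $S=S^L$ if $\kappa>0$, and $S=S^0\cup\dots\cup S^L$ if $\kappa=0$.

Note that $\sum_{i\geq j}\rho_i\lesssim\rho_j$. So, if $(\lambda2^{-l},2^j)$ is a layer of $S$, the Minkowski sum corresponding to the layers with parameter at least $2^j$ lies in a cylinder with length $c\lambda2^{-l/\beta}$ and radius $c\lambda2^{-l}\rho_j$. We apply Lemma \ref{l:stack}(iii), with the layers in order of decreasing parameter.

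If $\kappa>0$, the cost of $S$ is at most $c\lambda^n2^{-L\kappa}$, and its base has diameter at most $c\lambda2^{-L/\beta}$. Hence $S$ is admissible for some $\lambda\approx2^{L/q}$. If $\kappa=0$, the cost is at most $cL\lambda^n$, and the base has diameter at most $c\lambda$. Hence $S$ is admissible for some $\lambda\approx L^{-1/n}$, and its height is then comparable to $L^{1/n'}$.
\end{proof}

\end{document}
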